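\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\He}{H^{\exp,a,s}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of optimal regularity in the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Nitti, Meyer, and Seis proved that bounded scalars keep a derivative of order $\exp(s\log^{a}|\nabla|)$, $a\le 1/2$, when they are transported by an incompressible velocity field with BMO gradient. We give an elementary proof of this theorem, based on mollifying the initial datum and on Jensen's inequality along the flow. It only needs the velocity gradient to be exponentially integrable. We also shorten their proof that the exponent $1/2$ is optimal for the 2D Euler equations.
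\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

The question behind this note comes from the two-dimensional Euler equations, written for the vorticity $\omega$ on the torus $\T^2=\R^2/2\pi\Z^2$:
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \omega(0,\cdot)=\omega_0,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. By Yudovich's theorem \cite{Y}, every bounded, mean-free $\omega_0$ gives rise to a unique bounded solution. Its velocity gradient need not be bounded, but it satisfies $\norm{\nabla u(t)}_{\BMO}\lesssim\norm{\omega_0}_{L^\infty}$. One would like to know how much regularity survives in such a flow, either for $\omega$ itself or, in any dimension, for a solution of
\begin{equation}\label{eq:transport}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0, & t>0,\ x\in\T^d,\\
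\theta(0,x)=\theta_0(x), & x\in\T^d.
\end{cases}
\end{equation}

Fractional regularity does not survive intact. Bahouri and Chemin \cite{BC} obtained estimates whose order decays exponentially in time. Bru\`e and Nguyen \cite{BN} improved the decay to $1/t$ by exploiting the exponential integrability of $\nabla u$. Logarithmic regularity, on the other hand, is propagated even by $W^{1,p}$ velocities with $p>1$; see \cite{CDL,MS,HS} and, for recent developments, \cite{BCDJ,DF}. De Nitti, Meyer, and Seis \cite{DMS} located the threshold for BMO gradients in the intermediate scale
\begin{equation}\label{eq:norm}
\norm{f}_{\He}\coloneqq\Bigg(\sum_{\eta\in\Z^d\setminus\{0\}}w(|\eta|)^2|\hat f(\eta)|^2\Bigg)^{1/2},\qquad w(\rho)\coloneqq\exp(s\log^a\rho).
\end{equation}
(Writing the wave numbers as $2\pi\eta$ gives an equivalent seminorm for $a\le1$.) Our purpose is to give a simple proof of their main result, \cite[Theorem 1.1]{DMS}.

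\begin{theorem}[Propagation of regularity]\label{th:transport}
Let $0\le a\le1/2$ and $s>0$. Let $u\in L^1_{\mathrm{loc}}([0,\infty);W^{1,1}(\T^d))$ be divergence-free, with $\nabla u\in L^1_{\mathrm{loc}}([0,\infty);\BMO(\T^d))$. If $\theta_0\in L^\infty(\T^d)\cap\He(\T^d)$, then the renormalized solution of \eqref{eq:transport} satisfies, for all $t\ge0$,
\begin{equation}\label{eq:main}
\norm{\theta(t)}_{\He}\le C\exp\left(C\int_0^t\norm{\nabla u(\tau)}_{\BMO}\dd\tau\right)\left(\norm{\theta_0}_{\He}+\norm{\theta_0}_{L^\infty}\right),
\end{equation}
where $C$ depends only on $a$, $s$, and $d$. The same is true if $\BMO$ is replaced, in the hypothesis and in \eqref{eq:main}, by the space $L^{\exp}$ of exponentially integrable functions.
\end{theorem}

The proof in \cite{DMS} differentiates a Besov norm in time and decomposes the DiPerna--Lions commutator into Littlewood--Paley blocks. It requires weighted maximal and square function estimates in $L^2\log L$, as well as the exponential integrability of square functions of $\nabla u$, which is derived from the Fefferman--Stein decomposition. None of this is needed here, and for that reason the $L^{\exp}$ version holds without the additional square function hypotheses of \cite{DMS}.

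Instead, let $E_N(f)$ be the $L^2$ norm of the part of $f$ with wave numbers $|\eta|\ge N$. For short times we show that
\[
E_N(\theta(t))\le E_M(\theta_0)+C\,\frac MN\,\norm{\theta_0}_{L^\infty}.
\]
The last term is negligible against the weight once $N\ge Mw(M)^2$. The condition $a\le1/2$ says precisely that such a jump in frequency changes $w$ only by a bounded factor.

The ingredients of this inequality are known. The closest earlier argument is that of Constantin, Drivas, and Elgindi \cite{CDE} for the inviscid limit. They mollify the datum, control the remainder in $L^2$, bound the transported smooth part in $H^1$ for a short time (compare \cite{EJ}), and iterate. We prove the $H^1$ bound by Jensen's inequality along trajectories, as in \cite{BN}; see also \cite{ANS}. Summing tail estimates is the usual procedure of real interpolation \cite{BL}. What we add is the observation that, along a suitable sequence of frequencies, these tools give the lossless estimate \eqref{eq:main}, including the endpoint $a=1/2$.

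We also reprove the optimality of the exponent.

\begin{theorem}[Sharpness]\label{th:sharp}
Let either $1/2<a<1$ and $s>0$, or $a=1$ and $0<s<1/2$. There are a mean-free $\omega_0\in L^\infty(\T^2)\cap\He(\T^2)$ and $T>0$ such that the solution of \eqref{eq:euler} satisfies $\omega(t)\notin\He(\T^2)$ for every $t\in(0,T]$.
\end{theorem}

\begin{remark}[Range of the parameters]
The sharpness statement in \cite{DMS} is worded for all $a>1/2$ and $s>0$, but the construction there is carried out in the range above (see \cite[Lemma 4.3]{DMS}). We claim nothing outside this range. Some restriction is necessary: for $a=1$ and $s>1$ the space is $H^s$, in which \eqref{eq:euler} is globally well posed.
\end{remark}

The design of the example is due to \cite{DMS}: small oscillating blobs, which generate a Lipschitz velocity, are added to the vortex patch of \cite{BC}. We simplify its analysis by using round blobs and by detecting the loss of regularity with one translation per blob. This avoids pointwise function spaces and second derivatives of the velocity.

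\subsection{Outline}
Section \ref{sec:prelim} collects the tools. Theorem \ref{th:transport} is proved in Section \ref{sec:transport}, using only Sections \ref{ssec:tails} and \ref{ssec:setting}. Theorem \ref{th:sharp} is proved in Section \ref{sec:example}.

\medskip
\emph{Notation.} Lebesgue norms and Fourier coefficients on $\T^d$ refer to the normalized measure, so that $\norm f_{L^2}^2=\sum_\eta|\hat f(\eta)|^2$. Matrices carry the operator norm. The positive constants $C$ and $c$, and those implicit in $\lesssim$ and $\approx$, may depend on $a$, $s$, and $d$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Fourier tails}\label{ssec:tails}
For $N\ge1$, the seminorm
\[
E_N(f)\coloneqq\Bigg(\sum_{|\eta|\ge N}|\hat f(\eta)|^2\Bigg)^{1/2}
\]
is bounded both by $\norm f_{L^2}$ and by $N^{-1}\norm{\nabla f}_{L^2}$. We sample it at frequencies along which the weight grows geometrically. For $a>0$ and $j=0,1,2,\dots$, set
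\[
\lambda\coloneqq\max\{1,s\},\qquad q\coloneqq e^{\lambda s},\qquad N_j\coloneqq\exp\big((\lambda j)^{1/a}\big),\qquad\text{so that}\quad w(N_j)=q^j.
\]

\begin{lemma}[Norm and tails]\label{lm:tails}
We have
\begin{equation}\label{eq:equiv}
\norm f_{\He}^2\approx\sum_{j\ge0}q^{2j}E_{N_j}(f)^2 .
\end{equation}
Moreover, if $a\le1/2$, then
\begin{equation}\label{eq:gap}
N_j/N_{j+1}\le q^{-2j}\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
If $N_k\le|\eta|<N_{k+1}$, the coefficient of $|\hat f(\eta)|^2$ on the right of \eqref{eq:equiv} is $\sum_{j\le k}q^{2j}\approx q^{2k}\approx w(|\eta|)^2$. If $1/a\ge2$, then by convexity
\[
\log\frac{N_{j+1}}{N_j}=\lambda^{1/a}\big((j+1)^{1/a}-j^{1/a}\big)\ge\frac{\lambda^{1/a}}{a}\,j^{1/a-1}\ge2\lambda^2j\ge2j\log q.\qedhere
\]
\end{proof}

\subsection{General setting}\label{ssec:setting}
The space $L^{\exp}(\T^d)$ is normed by
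\[
\norm f_{L^{\exp}}\coloneqq\inf\Big\{m>0:\ \fint_{\T^d}e^{|f|/m}\dd x\le2\Big\}.
\]
By convexity, convolution with a probability density does not increase this norm. We quote two classical results.

The first is the John--Nirenberg inequality \cite{JN}: $\norm f_{L^{\exp}}\lesssim\norm f_{\BMO}$ for mean-free $f$ on $\T^d$. It applies to $\nabla u$, which is mean-free by periodicity.

The second is due to DiPerna and Lions \cite[Section II]{DL}. If $u\in L^1((0,T);W^{1,1}(\T^d))$ is divergence-free and $\theta_0\in L^\infty$, then \eqref{eq:transport} has a unique bounded weak solution $\theta$. It is renormalized, belongs to $C([0,T];L^2)$, and conserves its mean and all its $L^p$ norms. If $u^\eps$ are spatial mollifications of $u$, the corresponding solutions satisfy $\theta^\eps(t)\to\theta(t)$ in $L^2$ for each $t$.

\subsection{Gradients and translations}\label{ssec:compare}
The rest of this section serves only Theorem \ref{th:sharp}. For $a$ and $s$ as in that theorem,
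\begin{equation}\label{eq:sigma}
w(\rho)\lesssim\rho^\sigma\qquad\text{for some }\sigma\in(0,1/2)\text{ and all }\rho\ge1.
\end{equation}

\begin{lemma}[Upper and lower bounds for the norm]\label{lm:compare}
For $a$ and $s$ as in Theorem \ref{th:sharp}, $N\ge1$, and $0<|h|\le1$,
\[
w(1/|h|)\,\norm{f(\cdot+h)-f}_{L^2}\lesssim\norm f_{\He}\lesssim w(N)\big(\norm f_{L^2}+N^{-1}\norm{\nabla f}_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Since $a\le1$, we have $w(\rho\rho')\le w(\rho)w(\rho')$. With \eqref{eq:sigma} and the monotonicity of $w$, this gives
\[
w(\rho)\lesssim w(\rho')\max\{1,\rho/\rho'\}\qquad\text{for all }\rho,\rho'\ge1.
\]
For the second inequality, take $(\rho,\rho')=(|\eta|,N)$ in Parseval's identity. For the first, take $(\rho,\rho')=(1/|h|,|\eta|)$ and use $|e^{i\eta\cdot h}-1|\le2\min\{1,|\eta||h|\}$.
\end{proof}

\subsection{Yudovich flows}\label{ssec:yudovich}
We recall the following facts about \eqref{eq:euler} with bounded, mean-free datum (see \cite{Y} and \cite[Chapter 2]{MP}). There is $L=L(\norm{\omega_0}_{L^\infty})$ such that
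\[
|u(t,x)-u(t,y)|\le L|x-y|\log\frac1{|x-y|}\qquad\text{for }0<|x-y|\le1/2.
\]
Trajectories are unique, the flow maps $X_t$ are measure-preserving homeomorphisms, and $\omega(t)=\omega_0\circ X_t^{-1}$.

The distance $\delta(\tau)$ between two distinct trajectories thus obeys $|\frac{\mathrm d}{\mathrm d\tau}\log\log(1/\delta)|\le L$ as long as $\delta\le1/2$. Hence, if $e^{LT}<2$ and $\tau_0,\tau\in[0,T]$,
\begin{equation}\label{eq:holder}
\delta(\tau_0)\le1/4\quad\Longrightarrow\quad\delta(\tau_0)^2\le\delta(\tau)\le\delta(\tau_0)^{1/2}.
\end{equation}

\section{Propagation of regularity for the transport equation}
\label{sec:transport}

We call $u$ \emph{smooth} if it belongs to $L^1_tC^k_x$ for every $k$. If $u$ is smooth and divergence-free, its flow maps $X_t$ are measure-preserving diffeomorphisms and $\theta(t)=\theta_0\circ X_t^{-1}$.

\begin{lemma}[Transfer to high frequencies]\label{lm:key}
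Let $u$ be smooth and divergence-free, and suppose that $A\coloneqq\int_0^t\norm{\nabla u(\tau)}_{L^{\exp}}\dd\tau\le1/2$. Then, for all $M,N\ge1$,
\begin{equation}\label{eq:key}
E_N(\theta(t))\le E_M(\theta_0)+C\,\frac MN\,\norm{\theta_0}_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G(x)\coloneqq\int_0^t|\nabla u(\tau,X_\tau(x))|\dd\tau$. Since $\partial_\tau(\nabla X_\tau)^{-1}=-(\nabla X_\tau)^{-1}\nabla u(\tau,X_\tau)$, Gr\"onwall's lemma gives $|(\nabla X_t)^{-1}|\le e^G$. Write $m(\tau)\coloneqq\norm{\nabla u(\tau)}_{L^{\exp}}$. If $A>0$, we apply Jensen's inequality to the probability measure $m(\tau)\dd\tau/A$ and use that $X_\tau$ preserves the measure:
\begin{equation}\label{eq:jensen}
\fint_{\T^d}e^{2G}\dd x\le\fint_{\T^d}e^{G/A}\dd x\le\int_0^t\left(\fint_{\T^d}e^{|\nabla u(\tau,X_\tau(x))|/m(\tau)}\dd x\right)\frac{m(\tau)}A\dd\tau\le2.
\end{equation}
If $A=0$, then $G=0$. In both cases, the chain rule and a change of variables show that every smooth $g$ satisfies
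\begin{equation}\label{eq:H1}
\norm{\nabla(g\circ X_t^{-1})}_{L^2}\le\norm{e^G\nabla g}_{L^2}\le\sqrt2\,\norm{\nabla g}_{L^\infty}.
\end{equation}

Fix an even Schwartz function $\phi$ on $\R^d$ whose Fourier transform $\int e^{-i\xi\cdot x}\phi(x)\dd x$ takes values in $[0,1]$ and equals $1$ for $|\xi|\le1$. Let $g\coloneqq M^d\phi(M\cdot)*\theta_0$. By Parseval's identity and Young's inequality,
\[
\norm{\theta_0-g}_{L^2}\le E_M(\theta_0),\qquad\norm{\nabla g}_{L^\infty}\le M\norm{\nabla\phi}_{L^1(\R^d)}\norm{\theta_0}_{L^\infty}.
\]
Splitting $\theta(t)=(\theta_0-g)\circ X_t^{-1}+g\circ X_t^{-1}$, we obtain
\[
E_N(\theta(t))\le\norm{\theta_0-g}_{L^2}+N^{-1}\norm{\nabla(g\circ X_t^{-1})}_{L^2},
\]
and \eqref{eq:key} follows from \eqref{eq:H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transport}]
The case $a=0$ follows from the conservation of the mean and of the $L^2$ norm, so let $0<a\le1/2$. By the John--Nirenberg inequality, it suffices to prove the $L^{\exp}$ version. Set
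\[
A\coloneqq\int_0^t\norm{\nabla u(\tau)}_{L^{\exp}}\dd\tau,\qquad\Phi(\tau)\coloneqq\norm{\theta(\tau)}_{\He}+\norm{\theta(\tau)}_{L^\infty}.
\]

\underline{Step 1.} \emph{Smooth $u$ with $A\le1/2$.} Lemma \ref{lm:key} with $M=N_j$ and $N=N_{j+1}$, together with \eqref{eq:gap}, gives
\[
q^{j+1}E_{N_{j+1}}(\theta(t))\le q\cdot q^jE_{N_j}(\theta_0)+Cq^{1-j}\norm{\theta_0}_{L^\infty},\qquad j\ge0.
\]
We take the $\ell^2$ norm in $j$ and add the remaining term $E_{N_0}(\theta(t))\le\norm{\theta_0}_{L^\infty}$. By \eqref{eq:equiv} and the conservation of the $L^\infty$ norm, $\Phi(t)\le K\Phi(0)$ for some $K=K(a,s,d)>1$.

\underline{Step 2.} \emph{Smooth $u$ with arbitrary $A$.} Divide $[0,t]$ into $\lfloor2A\rfloor+1$ intervals, on each of which the integral of $\norm{\nabla u}_{L^{\exp}}$ is at most $1/2$. Applying Step 1 on each of them yields
\begin{equation}\label{eq:iterated}
\norm{\theta(t)}_{\He}\le K^{1+2A}\big(\norm{\theta_0}_{\He}+\norm{\theta_0}_{L^\infty}\big).
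\end{equation}

\underline{Step 3.} \emph{General $u$.} The mollified fields $u^\eps$ are smooth and divergence-free, and $\norm{\nabla u^\eps}_{L^{\exp}}\le\norm{\nabla u}_{L^{\exp}}$. Thus $\theta^\eps(t)$ satisfies \eqref{eq:iterated}. Since $\theta^\eps(t)\to\theta(t)$ in $L^2$, Fatou's lemma in \eqref{eq:norm} gives \eqref{eq:iterated} for $\theta(t)$, which is the desired estimate.
\end{proof}

\begin{remark}[Weaker norms of the datum]
In \eqref{eq:main}, $\norm{\theta_0}_{L^\infty}$ can be replaced by $\norm{\theta_0}_{L^p}$ for any $p>2$, with $C$ depending also on $p$. Indeed, let $1/r=1/2-1/p$. If $A\le1/r$, then \eqref{eq:jensen} and H\"older's inequality give $\norm{e^G\nabla g}_{L^2}\le2^{1/r}\norm{\nabla g}_{L^p}\lesssim M\norm{\theta_0}_{L^p}$. One then proceeds as above, with $\lfloor rA\rfloor+1$ intervals in Step 2.
\end{remark}

\section{Construction of the counterexample}
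\label{sec:example}

From now on, $a$ and $s$ are as in Theorem \ref{th:sharp}. The Bahouri--Chemin patch is
\[
\bar\omega(x)\coloneqq\sign(\sin x_1)\sign(\sin x_2).
\]
Since $|\hat{\bar\omega}(\eta)|\lesssim(1+|\eta_1|)^{-1}(1+|\eta_2|)^{-1}$, it belongs to $\He$ by \eqref{eq:sigma}. Near the origin, its velocity $\bar u\coloneqq\nabla^\perp\Delta^{-1}\bar\omega$ is hyperbolic with strain rate
\[
\ell(x)\coloneqq\frac2\pi\log\frac1{|x|}.
\]
This is well known (compare \cite{BC,KS}). We verify it by separating the angular mode $\sin2\varphi$, as in \cite{E}.

\begin{lemma}[Velocity of the patch]\label{lm:patch}
The field $\bar u(x)-\ell(x)(x_1,-x_2)$ is Lipschitz on $B_1(0)$.
\end{lemma}

\begin{proof}
In polar coordinates $(|x|,\varphi)$, we have $\bar\omega=\sign(\sin2\varphi)$ on $B_2(0)$. The bounded function $\beta(\varphi)\coloneqq\sign(\sin2\varphi)-\frac4\pi\sin2\varphi$ is orthogonal to $\sin2\varphi$ and $\cos2\varphi$. Hence $\gamma''+4\gamma=\beta$ has a $2\pi$-periodic solution $\gamma\in W^{2,\infty}$. The function $|x|^2\gamma(\varphi)$ has bounded second derivatives and Laplacian $\beta$, while $\Delta(x_1x_2\log|x|)=2\sin2\varphi$. Therefore
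\[
\Delta^{-1}\bar\omega-\frac2\pi x_1x_2\log|x|-|x|^2\gamma(\varphi)
\]
is harmonic in $B_2(0)$. It remains to note that
\[
\nabla^\perp\Big(\frac2\pi x_1x_2\log|x|\Big)=\ell(x)(x_1,-x_2)+\frac2\pi\frac{x_1x_2}{|x|^2}(-x_2,x_1),
\]
where the last term is Lipschitz, being $1$-homogeneous and smooth away from the origin.
\end{proof}

\subsection{Construction of the perturbation}
We choose centers, radii, amplitudes, and frequencies by
\[
p_n\coloneqq\frac{e^{-n}}{\sqrt2}(1,1),\qquad\rho_n\coloneqq e^{-5n},\qquad h_n\coloneqq n^{-2}e^{-n},\qquad k_n\coloneqq\exp\big((6n/s)^{1/a}\big).
\]
Then $w(k_n)=e^{6n}$, and so
\begin{equation}\label{eq:balance}
w(k_n)\,h_n\,\rho_n=n^{-2}.
\end{equation}
Fix $n_*$ so large that, for $n\ge n_*$, the balls $B_{3\rho_n}(p_n)$ are pairwise disjoint subsets of $(0,1)^2$ and $k_n\ge e^{6n}$. The latter is possible by \eqref{eq:sigma}. Let $\zeta\in C_c^\infty(B_3(0);[0,1])$ equal $1$ on $B_2(0)$. Define
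\[
f_n(x)\coloneqq h_n\,\zeta\Big(\frac{x-p_n}{\rho_n}\Big)\cos(k_nx_2)\qquad\text{on }[0,\pi]^2,
\]
and extend $f_n$ to $\T^2$ so that it is odd in each variable. The initial datum is
\[
\omega_0\coloneqq\bar\omega+\omega_*,\qquad\omega_*\coloneqq\sum_{n\ge n_*}f_n.
\]
We have $|f_n|\le h_n$ and $|\nabla f_n|\lesssim h_nk_n$, and the support of $f_n$ has measure $\lesssim\rho_n^2$. Lemma \ref{lm:compare} with $N=k_n$ and \eqref{eq:balance} give $\norm{f_n}_{\He}\lesssim n^{-2}$. Thus $\omega_0$ is mean-free and lies in $L^\infty\cap\He$.

\subsection{A priori estimates}
Let $\omega$, $u$, and $X_t$ be the corresponding solution of \eqref{eq:euler}, its velocity, and its flow. Fix $T\le1$ for which \eqref{eq:holder} holds. By uniqueness, $\omega(t)$ is odd in each variable, so $u_i$ vanishes on the lines $x_i\in\pi\Z$. The flow therefore fixes the origin and preserves each square on which $\bar\omega$ is constant. Consequently,
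\begin{equation}\label{eq:split}
\omega(t)=\bar\omega+\omega_*\circ X_t^{-1}.
\end{equation}

\begin{lemma}[Velocity gradient near the origin]\label{lm:gradient}
There is a constant $C_0$ such that, for $t\in[0,T]$ and $0<|P|\le1/2$,
\[
\left|\nabla u(t,x)-\ell(P)\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right|\le C_0\qquad\text{for a.e. }x\in B_{|P|/2}(P).
\]
\end{lemma}

\begin{proof}
On this ball, $|\ell(x)-\ell(P)|\lesssim1$ and $|x||\nabla\ell(x)|=2/\pi$. So the estimate holds for $\bar u$ by Lemma \ref{lm:patch}. In view of \eqref{eq:split}, it remains to bound $\sum_n\norm{\nabla^2\Delta^{-1}F_n}_{L^\infty}$, where $F_n\coloneqq f_n\circ X_t^{-1}$. By \eqref{eq:holder},
\[
|F_n(x-y)-F_n(x)|\lesssim h_n\min\{1,k_n|y|^{1/2}\}.
\]
The Green function $\Gamma$ of the torus satisfies $|\nabla^2\Gamma(y)|\lesssim|y|^{-2}$ on $[-\pi,\pi]^2$. The usual formula for the Hessian of the potential of a H\"older function then gives
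\[
|\nabla^2\Delta^{-1}F_n(x)|=\left|\int_{[-\pi,\pi]^2}\nabla^2\Gamma(y)\big(F_n(x-y)-F_n(x)\big)\dd y\right|\lesssim h_n\log k_n .
\]
This is summable, because $h_n\log k_n\lesssim n^{1/a-2}e^{-n}$.
\end{proof}

We now decrease $T$, if necessary, so that $e^{C_0T}\le5/4$.

\subsection{Proof of the loss of regularity}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Fix $t\in(0,T]$ and let $F\coloneqq\omega_*\circ X_t^{-1}$. By \eqref{eq:split}, we have to show that $\norm F_{\He}=\infty$. Let $n$ be large and put $P_\tau\coloneqq X_\tau(p_n)$. Since the origin is a trajectory, \eqref{eq:holder} gives $e^{-2n}\le|P_\tau|\le e^{-n/2}$ for $\tau\in[0,t]$. Define
\[
\Lambda\coloneqq\int_0^t\ell(P_\tau)\dd\tau\ge\frac{nt}\pi,\qquad r\coloneqq\frac\pi{k_n}e^{-\Lambda}.
\]

\underline{Step 1.} \emph{Pulling back a translation.} For $y\in B_{\rho_n}(p_n)$, define $y'$ by $X_t(y')=X_t(y)+re_2$. We claim that
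\begin{equation}\label{eq:phase}
|y'-y|\le\frac{5\pi}{4k_n}<\rho_n,\qquad|k_n(y_2'-y_2)-\pi|\le\frac\pi4.
\end{equation}
By \eqref{eq:holder}, we have $|X_\tau(y)-P_\tau|\le e^{-5n/2}$ and $|X_\tau(y')-X_\tau(y)|\le r^{1/2}\le2e^{-3n}$ on $[0,t]$. For large $n$, both trajectories therefore stay in $B_{|P_\tau|/2}(P_\tau)$. By Lemma \ref{lm:gradient}, the rescaled difference
\[
v(\tau)\coloneqq\exp\Big(-\int_\tau^t\ell(P_{\tau'})\dd\tau'\Big)\big(X_\tau(y')-X_\tau(y)\big)
\]
satisfies
\[
\dot v=\big(2\ell(P_\tau)v_1,\,0\big)+b,\qquad|b|\le C_0|v|,\qquad v(t)=re_2.
\]
Since $\ell(P_\tau)\ge0$, we get $\frac{\mathrm d}{\mathrm d\tau}|v|\ge-C_0|v|$, and hence $|v(\tau)|\le re^{C_0(t-\tau)}\le5r/4$. Integrating $\dot v_2=b_2$ then gives $|v_2(0)-r|\le r(e^{C_0t}-1)\le r/4$. As $y'-y=e^\Lambda v(0)$ and $e^\Lambda r=\pi/k_n$, this proves \eqref{eq:phase}.

\underline{Step 2.} \emph{Lower bound for the norm.} Since $k_n\rho_n\to\infty$, the set
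\[
S_n\coloneqq\big\{y\in B_{\rho_n}(p_n):\ k_ny_2\in[-\pi/4,\pi/4]+2\pi\Z\big\}
\]
has measure at least $c\rho_n^2$. Let $y\in S_n$. By \eqref{eq:phase}, both $y$ and $y'$ lie in $B_{2\rho_n}(p_n)$, where $\omega_*(x)=h_n\cos(k_nx_2)$. Moreover, $\cos(k_ny_2)\ge1/\sqrt2$ and $\cos(k_ny_2')\le0$. Thus $F(x)-F(x+re_2)\ge h_n/\sqrt2$ for all $x\in X_t(S_n)$, and this set has the same measure as $S_n$. Lemma \ref{lm:compare} and \eqref{eq:balance} yield
\begin{equation}\label{eq:lower}
\norm F_{\He}\ge c\,w(1/r)\,h_n\rho_n=\frac c{n^2}\,\frac{w(1/r)}{w(k_n)}.
\end{equation}

\underline{Step 3.} \emph{Conclusion.} Write $\kappa\coloneqq\log k_n=(6n/s)^{1/a}$, and recall that $\kappa\ge6n\ge nt/4$. For large $n$ we have $\log(1/r)\ge\kappa+nt/4$, so the mean value theorem gives
\[
\log\frac{w(1/r)}{w(k_n)}\ge s\big((\kappa+nt/4)^a-\kappa^a\big)\ge sa(2\kappa)^{a-1}\frac{nt}4\ge c\,t\,n^{2-1/a}.
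\]
Because $a>1/2$, the right-hand side of \eqref{eq:lower} tends to infinity with $n$. Hence $\omega(t)\notin\He$.
\end{proof}

\end{document}
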